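\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\oo}{\otimes}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ext}{\mathrm{Ext}}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\Large\bf Universal $R$-matrices for all esoteric\\[2mm]
deformations of quantum $gl(m|n)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The twists of $\cU_q(gl(m|n))$ that deform a diagonal twist are determined
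to all orders, for every Dynkin diagram and every $q$ that is not a root of
unity. They have the form $\cF^{(3)}\cF^{(2)}\cF^{(1)}$. The outer factors
are diagonal, and the middle one has a free parameter for each resonant
defining relation. Three kinds of parameters occur besides those of Belavin
and Drinfeld. Every Hecke solution of the Yang--Baxter equation close to a
multiparameter one comes from such a twist, which gives its universal
$R$-matrix. The construction uses a bijection between the formal twists of
a Hopf algebra and those of any of its cocycle deformations. For $gl(N)$
it produces each twist from a single canonical element.
\end{abstract}

\section{Introduction}

Drinfeld's twisting \cite{D} produces new quasitriangular Hopf algebras from
known ones. Diagonal twists of the Drinfeld--Jimbo algebras give the
multiparameter quantum groups and supergroups \cite{Re,Man}. At special
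values of the parameters these admit further deformations, which we call
esoteric. For $gl(N)$, Fronsdal and Galindo \cite{FG} found them to first
order and constructed a class of exact ones.

Kulish and Mudrov \cite{KM} showed that the Fronsdal--Galindo quantum group
of type $gl(2r+1)$ is a twist of the standard one. Their twisting element is
the canonical element of two separated Borel subalgebras, placed between two
diagonal factors; see also \cite{Ho}. Twists for all Belavin--Drinfeld
triples were then found by Etingof, Schedler and Schiffmann \cite{ESS} and
by Isaev and Ogievetsky \cite{IO}. Deformations of the same kind were
studied for generalized quantum groups in \cite{Fr} and for small quantum
groups in \cite{Ne}. For superalgebras there are classical $r$-matrices of
Belavin--Drinfeld type \cite{Ka}, a general quantization theorem \cite{Ge},
and particular $R$-matrices of other kinds \cite{Hi,Ol,AGG}. Hecke
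symmetries of the same birank have equivalent representation categories
\cite{Hai}, but this gives neither a list of them nor the twisting elements.

Here we solve the deformation problem for $gl(m|n)$ exactly. The ordering of
even and odd indices and the diagonal parameters are arbitrary, and $q$ is a
nonzero complex number that is not a root of unity. A defining relation is
called resonant when the group-like element attached to it equals $1$. We
construct a twist with an independent parameter for each resonant relation
(Proposition~\ref{P2}). We then prove that, together with diagonal twists,
it accounts for all formal twists and for all Hecke matrices near the
multiparameter one (Proposition~\ref{P3}). The theorem of \cite{KM} is the
case of one set of resonances for $gl(2r+1|0)$, and for $n=0$ the existence
statement is known from \cite{ESS,IO}. For $mn\ne0$ there are also
resonances between two raising (or two lowering) generators, resonances of
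the square of an odd generator, and resonances of the quartic Serre relation.

Two ideas are borrowed. A quantum double is a cocycle deformation of the
product of its halves \cite{DT,Mas}. Scalars attached to defining relations
are the linking and lifting parameters of the theory of pointed Hopf
algebras \cite{AS,AG}, which we use in dual form.

In Sec.~2 we transfer twists through an arbitrary cocycle deformation.
Sec.~3 uses this to separate the two Borel subalgebras completely, and treats
$gl(N)$. This carries the procedure of \cite{KM} over to the Cremmer--Gervais
case for all $N$, as was hoped there. The twist for $gl(m|n)$ is built in
Sec.~4, and its completeness is proved in Sec.~5. The Conclusion lists what
remains open.

\section{Twisting of Hopf algebras with deformed product}

Let $\cA$ be a Hopf algebra over $\CC$. For $\eta\in\cA\oo\cA$ put
$\eta_{12,3}=(\Delta\oo id)\eta$ and $\eta_{1,23}=(id\oo\Delta)\eta$. A twist
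is an invertible solution of
\begin{equation}\label{TE}
\cF_{12}\cF_{12,3}=\cF_{23}\cF_{1,23}.
\end{equation}
It changes the coproduct to $\cF\Delta(\cdot)\cF^{-1}$ and a universal
$R$-matrix $\cR$ to $\cF_{21}\cR\cF^{-1}$.

Let $\cO$ be a complete local Noetherian $\CC$-algebra with maximal ideal
$\mm$ and residue field $\CC$, for instance $\CC[[t]]$. Tensor products with
$\cO$ are completed. A \emph{formal twist} is a twist with coefficients in
$\cO$ that is congruent to $1$ modulo $\mm$. The twists $\cF$ and
$(u\oo u)\cF\Delta(u^{-1})$, where $u\equiv1$, are called \emph{equivalent}.
A scalar $u$ can always be used to make
$(\varepsilon\oo id)\cF=(id\oo\varepsilon)\cF=1$. The linearized problem is
described by the cobar complex $\cA^{\oo k}$, whose first differentials are
$$
du=u\oo1+1\oo u-\Delta u,\qquad
d\eta=\eta_{23}-\eta_{12,3}+\eta_{1,23}-\eta_{12}.
$$
Its cohomology $H^k(\cA)$ depends only on the coalgebra and the element $1$.

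Functionals will be multiplied by convolution. For them, subscripts have the
dual meaning, as in $\sigma_{12,3}(a,b,c)=\sigma(ab,c)$. Let
$\sigma\colon\cA\oo\cA\to\CC$ be a normalized invertible 2-cocycle, so that
$\sigma_{1,2}\sigma_{12,3}=\sigma_{2,3}\sigma_{1,23}$. The Hopf algebra
$\cA^\sigma$ is the coalgebra $\cA$ with the product
$$
a*b=\sigma(a_{(1)},b_{(1)})\,a_{(2)}b_{(2)}\,\sigma^{-1}(a_{(3)},b_{(3)}).
$$
We want to turn a formal twist $\cF$ of $\cA$ into one of $\cA^\sigma$.

Let $C$ be $\cA\oo\cO$ with the coproduct $a\mapsto\cF\Delta(a)$. It is
coassociative by (\ref{TE}), and right multiplication $C\oo\cA\to C$ is a
coalgebra map. Conversely, such a structure on the free module is determined
by the coproduct of the generator $1$. A change of generator replaces the
twist by an equivalent one. So we have to make $C$ a module coalgebra over
$\cA^\sigma$. We look for a functional $\Phi\equiv\sigma$ on $C\oo\cA$ with
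\begin{equation}\label{Phi}
\Phi_{1,2}\Phi_{12,3}=\sigma_{2,3}\Phi_{1,23}.
\end{equation}

For any $\Phi\equiv\sigma$ define $\Omega$ by
$\Phi_{1,2}\Phi_{12,3}=\Omega\,\sigma_{2,3}\Phi_{1,23}$. The two ways of
reducing $\Phi_{1,2}\Phi_{12,3}\Phi_{123,4}$ give
$$
\Omega_{1,2,3}\cdot\sigma_{2,3}\Omega_{1,23,4}\sigma_{2,3}^{-1}
=\Phi_{1,2}\Omega_{12,3,4}\Phi_{1,2}^{-1}\cdot
\sigma_{3,4}\Omega_{1,2,34}\sigma_{3,4}^{-1}.
$$
Suppose that $\Omega=1+w$, where $w$ has values in $\mm^k$. Modulo
$\mm^{k+1}$ the identity reads
$$
w(c,a,b)\varepsilon(e)+w(c,a*b,e)=w(c*a,b,e)+w(c,a,b*e).
$$
Put $c=1$ and $\psi=w(1,\cdot,\cdot)$. Then
\begin{equation}\label{hom}
w(a,b,e)=\psi(a,b)\varepsilon(e)+\psi(a*b,e)-\psi(a,b*e).
\end{equation}
Replacing $\Phi$ by $(1-\psi)\Phi$ subtracts the right-hand side of
(\ref{hom}) from $w$, modulo $\mm^{k+1}$. Hence the iteration
\begin{equation}\label{iter}
\Phi\longmapsto\bigl(1-w(1,\cdot,\cdot)\bigr)\Phi,
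\end{equation}
started at $\Phi=\sigma$, converges to a solution of (\ref{Phi}). It involves
no choices.

Now set
$$
c\triangleleft a=\Phi(c_{(1)},a_{(1)})\,c_{(2)}a_{(2)}\,
\Phi^{-1}(c_{(3)},a_{(3)}),
$$
using the coproduct of $C$ for $c$. This is a coalgebra map. Equation
(\ref{Phi}) gives $(c\triangleleft a)\triangleleft b=c\triangleleft(a*b)$.
At $a=b=1$ it gives $\Phi(\cdot,1)=\varepsilon$, so $c\triangleleft1=c$. The
map $\theta(a)=1\triangleleft a$ is congruent to the identity. It is
therefore an isomorphism from the free $\cA^\sigma$-module onto $C$, and
\begin{equation}\label{transfer}
\cF^\sigma=(\theta^{-1}\oo\theta^{-1})(\cF)
\end{equation}
is a twist of $\cA^\sigma$. Since $\theta(1)=1$, it agrees with $\cF$ modulo
$\mm^2$.

The class of $\cF^\sigma$ does not depend on the solution of (\ref{Phi}).
Indeed, for a functional $\lambda\equiv\varepsilon$ on $C$, the functional
$\lambda_1^{-1}\Phi\lambda_{12}$ is again a solution. The two actions are
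intertwined by the coalgebra automorphism
$c\mapsto\lambda^{-1}(c_{(1)})c_{(2)}\lambda(c_{(3)})$. Suppose that $\Phi$
and $(1+\psi)\Phi$ are solutions, with $\psi$ of order $\mm^k$. Then the
right-hand side of (\ref{hom}) vanishes modulo $\mm^{k+1}$. Setting $a=1$
there shows that $\lambda=\varepsilon+\psi(1,\cdot)$ carries one solution to
the other modulo $\mm^{k+1}$, and we continue by induction.

Finally, $\Phi^{-1}$ solves (\ref{Phi}) for the action $\triangleleft$ and
the cocycle $\sigma^{-1}$ on $\cA^\sigma$. It restores the original action.
We have proved

\begin{prop}\label{P1}
For every Hopf algebra $\cA$ and every 2-cocycle $\sigma$, formulas
(\ref{iter}) and (\ref{transfer}) give a bijection between the equivalence
classes of formal twists of $\cA$ and of $\cA^\sigma$. The first-order term
of the twist is unchanged.
\end{prop}

\section{Separated subalgebras and the twists for $gl(N)$}

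Fix signs $s_1,\dots,s_N$, where $N=m+n\ge2$ and $m$ of the signs are
positive. The weight lattice $X$ has a basis $\epsilon_a$ with
$(\epsilon_a,\epsilon_b)=s_a\delta_{ab}$ and parity
$|\epsilon_a|=(1-s_a)/2$. The simple roots are
$\alpha_i=\epsilon_i-\epsilon_{i+1}$. Put
$$
\Gamma=\mathrm{Hom}(X,\CC^\times),\qquad \hh=\mathrm{Hom}(X,\CC),\qquad
\cH=\CC\Gamma\oo S(\hh).
$$
Elements of $\Gamma$ are group-like, and those of $\hh$ are primitive. For an
alternating bicharacter $p$ of $X$ let
$$
\chi(\lambda,\nu)=(-1)^{|\lambda||\nu|}q^{(\lambda,\nu)}p(\lambda,\nu),\qquad
K_i=\chi(\alpha_i,\cdot),\qquad L_i=\chi(\cdot,\alpha_i).
$$
The multiparameter quantum algebra $\cU$ is generated by $\cH$ and by
elements $e_i,f_i$ of weights $\pm\alpha_i$, with
$$
\Delta e_i=e_i\oo1+K_i\oo e_i,\qquad \Delta f_i=f_i\oo1+L_i\oo f_i,
$$
\begin{equation}\label{ef}
e_if_j-\chi(\alpha_i,\alpha_j)^{-1}f_je_i=\delta_{ij}(1-K_iL_i).
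\end{equation}
The $e_i$ and the $f_i$ generate the Nichols algebras $\cB_+$ and $\cB_-$,
that is, the usual quantum nilpotent subalgebras. The parity operator lies in
$\Gamma$, so $\cU$ is an ordinary Hopf algebra. By a \emph{weight module} we
mean a finite-dimensional $X$-graded module on which $\cH$ acts through the
grading.

For $p=1$ this is $\cU_q(gl(m|n))$ with its Cartan part enlarged. Its
standard universal $R$-matrix $\cR_S$ \cite{KT,Ya} acts on pairs of weight
modules. A general $p$ is reached, after multiplying the generators by
elements of $\Gamma$, by a diagonal twist $\cF^{(1)}$ \cite{Re}. It acts on a
pair of weights by a bicharacter $\varphi$ with
$p(\lambda,\nu)=\varphi(\nu,\lambda)/\varphi(\lambda,\nu)$.

The \emph{separated algebra} $\cU_0$ is obtained by replacing the right-hand
side of (\ref{ef}) by zero. It is the smash product of $\cH$ with the Nichols
algebra $\cB=\cB_-\oo\cB_+$. By \cite{DT,Mas},
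\begin{equation}\label{double}
\cU=\cU_0^{\,\sigma},
\end{equation}
where $\sigma$ is the weight-zero cocycle given by the pairing of the two
Borel subalgebras. The identification of coalgebras is the triangular
decomposition.

Write $x_i$ for any of the generators $e,f$, and $g_i$ for the corresponding
$K$ or $L$. The index now runs over two disjoint copies of the Dynkin
diagram. The Hopf algebra $\cU_0$ is graded by the free commutative monoid on
the degrees $[i]$ of the $x_i$. A degree $\gamma=\sum c_i[i]$ has height
$\sum c_i$. We also view it as a pair $(\gamma_+,\gamma_-)$ of sums of simple
roots, and put
$$
g_\gamma=\prod g_i^{c_i},\qquad \bar\gamma=\gamma_+-\gamma_-,\qquad
\langle\gamma,\delta\rangle=(\gamma_+,\delta_+)-(\gamma_-,\delta_-).
$$
Call $\gamma$ \emph{resonant} if $g_\gamma=1$. The definitions give
\begin{equation}\label{orth}
g_\gamma(\bar\delta)\,g_\delta(\bar\gamma)=q^{2\langle\gamma,\delta\rangle},
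\qquad g_{(\nu,\nu)}=q^{2(\nu,\cdot)}.
\end{equation}
Thus resonant degrees are isotropic and mutually orthogonal, and a nonzero
resonant degree has nonzero weight $\bar\gamma$. No $[i]$ is resonant, since
$g_i$ multiplies $x_i$ by $q^{\pm2}$ or $-1$.

The algebra $\cB$ has a minimal presentation \cite{Ya,An} with one relation
in each of the following degrees:
\begin{itemize}
\item[(a)] $[i]+[j]$, for distinct non-adjacent nodes, in the same copy of
the diagram or in different copies;
\item[(b)] $2[i]$, for an odd node;
\item[(c)] $[i-1]+2[i]+[i+1]$, for an odd node with two neighbours;
\item[(d)] $2[i]+[j]$, for an even node $i$ and a neighbour $j$.
\end{itemize}
Let $\Sigma$ be the set of resonant degrees in this list. Degrees of type (d)
have square $\pm4$ or $\pm6$, so they never belong to $\Sigma$.

Conversely, take isotropic, mutually orthogonal degrees $\beta$ of even
parity, such that $\beta\mapsto\bar\beta$ is injective on their span. They
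are all resonant for a suitable $p$. Indeed, the prescription
$s(\bar\beta,\cdot)=-(\beta_++\beta_-,\cdot)$ is skew on the span of the
$\bar\beta$. It extends to a skew form $s$ on $X\oo\mathbb Q$, and we take
$p=q^s$.

Consider first $gl(N)$, where the form $(\,,)$ is positive definite. Only
degrees $(\alpha_i,\alpha_j)$ can belong to $\Sigma$. By (\ref{orth}) the
rule $\tau(i)=j$ is an injective isometry without cycles, that is, a
Belavin--Drinfeld triple. By the previous paragraph, the degrees of any given
triple are resonant for some $p$.

For $i$ in the domain of $\tau$ put $\tilde e_i=e_iK_i^{-1}$. Since
$L_{\tau i}=K_i^{-1}$,
$$
\Delta\tilde e_i=\tilde e_i\oo L_{\tau i}+1\oo\tilde e_i,\qquad
\Delta f_{\tau i}=f_{\tau i}\oo1+L_{\tau i}\oo f_{\tau i}.
$$
The $f_{\tau i}$ have the same braiding matrix as the $f_i$. So the algebras
generated by the $\tilde e_i$ and by the $f_{\tau i}$ are dual under the
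standard pairing. Take homogeneous dual bases $u_k,v_k$. If $v_k$ contains
each $f_{\tau i}$ exactly $c_i$ times, put $\mu_{(k)}=\prod\mu_i^{c_i}$ and
$g_{(k)}=\prod L_{\tau i}^{c_i}$. The canonical element
\begin{equation}\label{can}
\Theta=\sum_k\mu_{(k)}\,u_k\oo v_k
=1+\sum_i\mu_i\,\tilde e_i\oo f_{\tau i}+\cdots
\end{equation}
has the factorization property
$$
\Theta_{12,3}=\Theta_{23}\Theta',\qquad \Theta_{1,23}=\Theta_{12}\Theta',
\qquad \Theta'=\sum_k\mu_{(k)}\,u_k\oo g_{(k)}\oo v_k .
$$
In $\cU_0$ every $\tilde e_i$ commutes with every $f_j$. Hence $\Theta_{12}$
commutes with $\Theta_{23}$, and $\Theta$ is a twist of $\cU_0$.

This is the argument of \cite{KM,Ho}. In $\cU$ itself it needs the domain and
the image of $\tau$ to be disjoint. In $\cU_0$ it needs nothing, and
Proposition~\ref{P1} turns $\Theta$ into a twist $\Theta^\sigma$ of $\cU$.
In particular this applies to the Cremmer--Gervais triple $\tau(i)=i+1$ for
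every $N$.

\section{Universal $R$-matrix for esoteric quantum superalgebras}

For $gl(m|n)$ resonances of types (a), (b) and (c) can overlap, and we solve
(\ref{TE}) recursively. Let $D$ be the graded dual of $\cB$. It is a Nichols
algebra with the same diagram, and we denote its generators by $y_i$. As a
coalgebra $\cU_0=(\cB\#\CC\Gamma)\oo S(\hh)$, and comodules over the first
factor are $\Gamma$-graded $\cB$-comodules. Therefore
\begin{equation}\label{coh}
H^\bullet(\cU)=H^\bullet(\cU_0)=
\Bigl(\bigoplus_{g_\gamma=1}T_{\bullet,\gamma}^{\,*}\Bigr)\oo
\Lambda^\bullet\hh,\qquad T_{k,\gamma}=\Tor^D_k(\CC,\CC)_\gamma .
\end{equation}
The spaces $T_1$ and $T_2$ count generators and minimal relations. Hence
$$
H^1(\cU)=\hh,\qquad
H^2(\cU)=\Lambda^2\hh\oplus\bigoplus_{\beta\in\Sigma}\CC\,\xi_\beta ,
$$
where $\xi_\beta$ is a cocycle of degree $\beta$. For $\beta=[i]+[j]$,
including $i=j$, one can take $\xi_\beta=x_ig_j\oo x_j$. The obstructions are
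removed by the following lemma.

\begin{lemma}\label{L1}
If $\gamma$ is a sum of at least two elements of $\Sigma$, repetitions being
allowed, then $T_{3,\gamma}=0$.
\end{lemma}

\noindent{\it Proof.}
Suppose that $T_{3,\gamma}\ne0$. All elements of $\Sigma$ have even height,
and so does $\gamma$.

\smallskip
\emph{Step 1: the support of $\gamma$ is connected.} Otherwise apply the
K\"unneth formula to its components. Three components would give height $3$.
Two components give a generator and a relation of odd height, so
$\gamma=[l]+2[i]+[j]$ with $i$ even and $j$ adjacent to $i$. Then $\gamma$ is
a sum of two elements of $\Sigma$ of height $2$. One of them must be $2[i]$
or $[i]+[j]$, and neither is in the list (a)--(d).

So $\gamma$ lies in one copy of the diagram. Numbering the nodes of its
support, we write it as a sequence $(c_1,\dots,c_l)$ of positive integers.

\smallskip
\emph{Step 2: consequences of orthogonality.} Adjacent nodes have product
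$\pm1$, each node has even square, and odd nodes have square $0$.

The case $l=2$ is impossible, since the summands would be $2[1]$ and $2[2]$,
which are not orthogonal.

Let $l=3$. If $2[1]$ were a summand, we would have
$0=\langle[1],\gamma\rangle=\pm c_2$. The same applies to $2[3]$. The
remaining summands are $[1]+[3]$, $2[2]$ and $[1]+2[2]+[3]$. Hence $c_1=c_3$
and $c_2$ is even.

Let $l=4$. Replace each summand $2[i]$ by $[i]$, which preserves
orthogonality, and reduce modulo $2$. The possible residues are $[i]$,
$[1]+[3]$, $[2]+[4]$ and $[1]+[4]$. A summand containing node $4$ has residue
$[4]$, $[2]+[4]$ or $[1]+[4]$. Each of these has odd product with $[1]+[3]$,
so the residue $[1]+[3]$ does not occur. By symmetry neither does $[2]+[4]$.
Nodes $2$ and $3$ can then be covered only by $2[2]$ and $2[3]$, which are
not orthogonal. Thus $l\ne4$.

\smallskip
\emph{Step 3: decomposition at a node.} We keep only the copy of the diagram
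containing $\gamma$, and fix a node $i$. Let $D_<$ and $D_>$ be generated by
the $y_j$ with $j<i$ and with $j>i$. After a diagonal twist, which does not
affect the dimensions of $\Tor$, we may assume that they commute. We use the
standard structure theory of Nichols algebras \cite{HS,An}. One has
$D=E\#(D_<\oo D_>)$, where $E$ is the Nichols algebra of the Yetter--Drinfeld
module $M$ generated by $y_i$. The module $M$ is spanned by the root vectors
whose roots contain $\alpha_i$. They form a PBW basis of $E$ with quadratic
straightening relations, so $E$ is Koszul \cite{Pr}.

Moreover $M=V_<\oo V_>$, where each factor is a vector or dual vector
representation. The module $V_>$ has a basis $v_1,v_2,\dots$ with
$y_{i+j}v_j=v_{j+1}$, and all other $y_kv_j$ are zero. The module $V_<$ is
its mirror image. Up to a scalar, the braiding $b$ of $M$ is the tensor
product of the two Hecke braidings.

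The Koszul space $\Tor^E_c(\CC,\CC)$ is
$\bigcap_j\ker(1+b_{j,j+1})\subset M^{\oo c}$. The Hecke algebras are
semisimple, so this space is a direct sum of modules $S_<\oo S_>$, where
$S_<$ and $S_>$ are direct summands of $V_<^{\oo c}$ and $V_>^{\oo c}$. The
Koszul resolution of $\CC$ over $E$ consists of the $D$-modules induced from
these spaces. Its $c$-th term contributes to $\Tor^D$ only in degrees with
$c_i=c$. It follows that $T_{3,\gamma}$ is a sum of homogeneous components of
spaces
\begin{equation}\label{split}
\Tor^{D_<}_{k_<}(\CC,S_<)\oo\Tor^{D_>}_{k_>}(\CC,S_>),\qquad
c_i+k_<+k_>=3 .
\end{equation}
We draw two conclusions.

(A) \emph{If $k_>=0$, then $c_i,c_{i+1},\dots$ decreases strictly until it
reaches zero.} The mirror statement holds if $k_<=0$. To see this, take a
basis tensor in $V_>^{\oo c}$ that contains $v_{j+1}$ but not $v_j$. Replace
one $v_{j+1}$ by $v_j$ and apply $y_{i+j}$. The result is a nonzero multiple
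of the original tensor, which therefore vanishes in $\Tor_0$. The number of
factors $v_j$ is $c_{i+j-1}-c_{i+j}$, and (A) follows.

(B) \emph{Two adjacent coefficients cannot both be $1$.} Let $c_i=1$, so that
$S_>=V_>$, and let $D'$ be generated by the $y_j$ with $j>i+1$. The natural
surjection $D_>\oo_{D'}\CC\to V_>$ is bijective in degrees with
$c_{i+1}\le1$, by the PBW basis. The $\Tor$ of the induced module is
$\Tor^{D'}(\CC,\CC)$, which lives in degrees with $c_{i+1}=0$.

\smallskip
\emph{Step 4.} By (\ref{split}), all $c_i\le3$.

Suppose some $c_i=3$. By (A) the sequence decreases strictly on both sides of
it, so $l\le5$. For $l=1$ and $l=5$ we get $(3)$ and $(1,2,3,2,1)$, of odd
height. The values $l=2,3,4$ contradict Step~2.

So all $c_i\le2$. By (A), each entry $2$ has on one of its sides either
nothing or a single entry $1$. If $l\ge5$, then (B) leaves only
$(1,2,1,2,1)$, of odd height. The case $l=1$ is impossible because the height
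is at least $4$. By Step~2 only $\gamma=(1,2,1)$ remains.

Take the middle node in (\ref{split}). Then one of $k_<,k_>$ equals $1$, say
$k_>$. The relevant component of $\Tor_1^{D_>}(\CC,S_>)$ is the kernel of
$y_{i+1}$ on $S_>\cap\CC\,v_1\oo v_1$. This kernel is zero, because
$y_{i+1}(v_1\oo v_1)\ne0$. \hfill$\square$

\medskip
Introduce a variable $\mu_\beta$ for each $\beta\in\Sigma$. We look for a
twist $\cF_0=\sum\mu^{\bf k}F_{\bf k}$ of $\cU_0$, with $F_{\bf k}$ of degree
$\sum k_\beta\beta$, that begins with $1+\sum\mu_\beta\xi_\beta$. Equation
(\ref{TE}) becomes
\begin{equation}\label{rec}
dF_{\bf k}=\sum_{{\bf a}+{\bf b}={\bf k},\ {\bf a},{\bf b}\ne0}
\Bigl((F_{\bf a})_{12}(F_{\bf b})_{12,3}-(F_{\bf a})_{23}(F_{\bf b})_{1,23}\Bigr).
\end{equation}
As usual, the right-hand side is a 3-cocycle once the lower equations hold.
We solve inside $\cB\#\CC\Gamma$, where its class lies in $T_{3,\gamma}^*$
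with $\gamma=\sum k_\beta\beta$. This space is zero by Lemma~\ref{L1}, so
$\cF_0$ exists. For $n=0$ we may take $\cF_0=\Theta$. By (\ref{double}) and
Proposition~\ref{P1},
\begin{equation}\label{F2}
\cF^{(2)}(\mu)=(\theta^{-1}\oo\theta^{-1})(\cF_0)
=1+\sum_{\beta\in\Sigma}\mu_\beta\xi_\beta+\cdots
\end{equation}
is a twist of $\cU$ over $\CC[[\mu]]$.

The variables can be given numerical values. The cocycle $\sigma$ has weight
zero and (\ref{iter}) is canonical. Hence the coefficient of $\mu^{\bf k}$ in
$\cF^{(2)}$, and in its inverse, has weight $\sum k_\beta\bar\beta$. A given
weight occurs for only finitely many ${\bf k}$. Otherwise two of these
${\bf k}$ would be comparable coordinatewise, and their difference would give
a nonzero resonant degree of weight zero, contrary to (\ref{orth}). So both
series are polynomials in $\mu$ on any pair of weight modules.

There remains a diagonal twist $\cF^{(3)}=e^\omega$ with
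$\omega\in\Lambda^2\hh$. Put
$h_\beta=\mu_\beta\,\omega(\bar\beta,\cdot)\in\hh$. Homogeneity gives
\begin{equation}\label{comm}
\begin{aligned}
{}[\omega_{13}+\omega_{23},\cF^{(2)}_{12}]&=
\sum_\beta\frac{\partial\cF^{(2)}}{\partial\mu_\beta}\oo h_\beta,\\
{}[\omega_{12}+\omega_{13},\cF^{(2)}_{23}]&=
-\sum_\beta h_\beta\oo\frac{\partial\cF^{(2)}}{\partial\mu_\beta}.
\end{aligned}
\end{equation}
Assume that
\begin{equation}\label{Z}
\mu_\beta\,\omega(\bar\beta,\cdot)=0\qquad\mbox{for all }\beta\in\Sigma .
\end{equation}
Substitute $e^\omega\cF^{(2)}$ into (\ref{TE}). By (\ref{comm}) the factor
$e^{\omega_{12}+\omega_{13}+\omega_{23}}$ can be moved to the left on both
sides, and what remains is the equation for $\cF^{(2)}$. This proves

\begin{prop}\label{P2}
Let $q$ not be a root of unity, and let the signs $s_a$ and the bicharacter
$p$ be arbitrary. For all complex $\mu_\beta$, $\beta\in\Sigma$, and all
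$\omega\in\Lambda^2\hh$ satisfying (\ref{Z}), the element
$$
\cF=\cF^{(3)}\cF^{(2)}\cF^{(1)}
$$
acts invertibly on pairs of weight modules and is a twist of
$\cU_q(gl(m|n))$. The twisted algebra has the universal $R$-matrix
$$
\cR(\omega,\mu)=\cF_{21}\,\cR_S\,\cF^{-1}.
$$
\end{prop}

For $gl(2r+1)$ take the degrees $(\alpha_i,\alpha_{2r+1-i})$, $i\le r$. Then
(\ref{can}) is the non-diagonal part of the twist of \cite{KM}. There are $r$
parameters $\mu$, and (\ref{Z}) leaves $r(r+1)/2$ parameters in $\omega$.
Together with $q$ this gives the $(r+1)(r+2)/2$ parameters found there.

For an example with no even analogue, take $gl(n|n)$, $n\ge2$, with the
positive signs first. The degrees
$$
[i]+[2n-i]\quad(i<n),\qquad 2[n],\qquad [n-1]+2[n]+[n+1]
$$
in $\cB_+$ are fixed by the reflection of the diagram, which changes the sign
of the form. They are therefore isotropic and orthogonal, and all of them are
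resonant for a suitable $p$. We get a twist with $n+1$ parameters $\mu$ whose
first-order term contains no lowering generators.

\section{Completeness of the family}

Write $\cF(\omega,\mu)=e^\omega\cF^{(2)}(\mu)$, with parameters in $\mm$. We
first prove a lifting property. Let $I\subset\mm$ be an ideal with $\mm I=0$.
Let $\cG$ be a formal twist of $\cU$ with $\cG\equiv\cF(\omega,\mu)$ modulo
$I$, and suppose that (\ref{Z}) holds modulo $I$. By (\ref{comm}), the
difference of the two sides of (\ref{TE}) for $\cF(\omega,\mu)$ is
$$
-\sum_\beta(\xi_\beta\oo h_\beta+h_\beta\oo\xi_\beta).
$$
Since $\cG$ is a twist, this equals $d\eta$, where
$\eta=\cG-\cF(\omega,\mu)$. Its class in (\ref{coh}) is
$-2\sum\xi_\beta\oo h_\beta$, because $\xi_\beta$ has even cohomological
degree. Hence all $h_\beta$ vanish and $\eta$ is a cocycle. Write
$\eta=\omega'+\sum\mu'_\beta\xi_\beta+du$ with coefficients in $I$. Then
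$1+u$ carries $\cF(\omega+\omega',\mu+\mu')$ to $\cG$, and the new parameters
satisfy (\ref{Z}).

Applying this to the successive quotients $\cO/\mm^k$, we see that every
formal twist is equivalent to some $\cF(\omega,\mu)$ satisfying (\ref{Z}).

Next suppose that $u$ carries $\cF(\omega,\mu)$ to $\cF(\omega',\mu')$, and
that $u\equiv1$ and $(\omega,\mu)\equiv(\omega',\mu')$ modulo $\mm^k$. Modulo
$\mm^{k+1}$ the difference of the parameters has zero class in $H^2$, so it
vanishes. To the same order, $u-1$ is then a 1-cocycle $h\in\hh\oo\mm^k$.
Conjugation by $e^h$ multiplies $\mu_\beta$ by $e^{\bar\beta(h)}$. Absorbing
it and continuing, we find that such rescalings are the only ambiguity in the
parameters.

We turn to matrices. Let $V$ be the vector representation. A \emph{Hecke
matrix} is a solution $\check R\in\mathrm{End}(V\oo V)$ of the braid relation
with $(\check R-q)(\check R+q^{-1})=0$. Let $\check R(\omega,\mu)$ be the
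image of $\cR(\omega,\mu)$ followed by the flip. Then
$\check R_p=\check R(0,0)$ is the multiparameter matrix. It defines an action
of the Hecke algebra on $V^{\oo k}$, whose commutant we denote by $\cS_k$.
The FRT bialgebra is $A=\bigoplus\cS_k^*$, with generators $t_{ab}$. The
action of $\cU$ on tensor powers gives a map of complexes
$\cU^{\oo k}\to(A^{\oo k})^*$, and the second complex computes
$\Ext_A(\CC,\CC)$.

\begin{lemma}\label{L2}
This map induces an isomorphism
$H^\bullet(\cU)\to\Ext^\bullet_A(\CC,\CC)$.
\end{lemma}

\noindent{\it Proof.}
The algebra $\cU^*$ contains the smash product $P=D\#\CC[X]$, in which
weights are viewed as characters of $\cH$. The triangular decomposition of
$\cU$ gives the Gauss decomposition of the image of $(t_{ab})$ in $P$:
$$
t_{ab}=\sum_{c\le a,b}l_{ac}\,d_c\,u_{cb},\qquad l_{cc}=u_{cc}=1 .
$$
Here $d_c\in\CC[X]$ corresponds to $\epsilon_c$. Up to invertible factors
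from $\CC[X]$, the other entries are the PBW root vectors of $D$. The algebra
$A$ is spanned by ordered monomials in which odd generators occur at most
once \cite{Man}. Their components of lowest height are linearly independent
by the PBW theorem for $D$. So $A$ embeds in $P$.

Let $A^{(k)}\subset P$ be generated by $A$ and $d_1^{-1},\dots,d_k^{-1}$.
Equivalently, it is generated by $d_c^{\pm1},l_{ac},u_{cb}$ for $c\le k$ and
by
$$
t^{(k)}_{ab}=\sum_{k<c\le a,b}l_{ac}d_cu_{cb},\qquad a,b>k .
$$
It contains $z=d_{k+1}$. Conjugation by $z$ acts on the part of $P$ of degree
$\gamma$ by the scalar $g_\gamma(\epsilon_{k+1})^{\pm1}$. So the listed
generators are eigenvectors, except possibly
$$
t^{(k)}_{ab}=l_{a,k+1}\,z\,u_{k+1,b}+t^{(k+1)}_{ab},\qquad a,b>k+1 .
$$
Both terms on the right are eigenvectors. For the second this follows from
(\ref{orth}), since the degrees of its summands differ by pairs $(\nu,\nu)$
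with $(\nu,\epsilon_{k+1})=0$. The first term multiplied by $z$ is
proportional to $t^{(k)}_{a,k+1}t^{(k)}_{k+1,b}$. Hence both terms lie in
$A^{(k)}$ after multiplication by $z$. It follows that
$$
A^{(k+1)}=\bigcup_j z^{-j}A^{(k)}=\bigcup_j A^{(k)}z^{-j}.
$$
Thus $P=A^{(N)}$ is an iterated Ore localization of $A$, and $\Ext_A$ agrees
with $\Ext_P$ on $P$-modules.

A cofree $\cU$-comodule, viewed as a $D$-module, is a direct sum of copies of
the graded dual of $D$. The PBW basis gives a resolution of $\CC$ by finitely
generated graded free $D$-modules. So the higher $\Ext_D(\CC,\cdot)$ vanish
on this comodule. Its $D$-invariants are a direct sum of copies of $\cH$,
which is an injective $\CC[X]$-module. By the Hochschild--Serre spectral
sequence, the higher $\Ext_P(\CC,\cdot)$ vanish on it as well. Therefore
cobar cohomology and $\Ext_A(\CC,\cdot)$ are both universal
$\delta$-functors on $\cU$-comodules. They agree in degree zero, so the
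natural map between them is an isomorphism. \hfill$\square$

\medskip
By Lemma~\ref{L2}, the lifting property also holds for formal twists in
$(A\oo A)^*$, with the same proof. Let $\check R$ be a Hecke matrix over
$\cO$ that equals $\check R(\omega,\mu)$ modulo $I$, where (\ref{Z}) holds
modulo $I$. Over $\cO/I$, iterating $\cF(\omega,\mu)$ gives operators
$\phi_k$ on $V^{\oo k}$ that intertwine the Hecke actions of $\check R_p$ and
$\check R$. The Hecke algebras are semisimple, so the $\phi_k$ lift to
intertwiners over $\cO$, with $\phi_0=\phi_1=1$. The operators
$$
\cG_{k,l}=(\phi_k\oo\phi_l)^{-1}\phi_{k+l}\in\cS_k\oo\cS_l\oo\cO
$$
form a twist, since both sides of (\ref{TE}) equal
$(\phi_j\oo\phi_k\oo\phi_l)^{-1}\phi_{j+k+l}$. This twist lifts
$\cF(\omega,\mu)$, and $\check R=\cG_{1,1}\check R_p\,\cG_{1,1}^{-1}$. By the
lifting property, $\check R$ is conjugate to a member of our family, with the
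same parameters modulo $I$, by a matrix congruent to $1$ modulo $I$.

Let $Z$ be the complex space defined by (\ref{Z}). We have shown that the
holomorphic map
$$
GL(V)\times Z\longrightarrow\{\mbox{Hecke matrices}\},\qquad
(g,\omega,\mu)\longmapsto(g\oo g)\check R(\omega,\mu)(g\oo g)^{-1},
$$
satisfies the infinitesimal criterion for smoothness at $(1,0,0)$. Its image
therefore contains a neighbourhood of $\check R_p$. Altogether we obtain

\begin{prop}\label{P3}
Keep the assumptions of Proposition~\ref{P2}.

{\rm(i)} Every formal twist of $\cU$ over $\cO$ is equivalent to
$e^\omega\cF^{(2)}(\mu)$, with parameters in $\mm$ satisfying (\ref{Z}). The
element $\omega$ is unique. The $\mu_\beta$ are unique up to the rescalings
$\mu_\beta\mapsto e^{\bar\beta(h)}\mu_\beta$, $h\in\hh\oo\mm$.

{\rm(ii)} Every complex Hecke matrix sufficiently close to $\check R_p$ is
conjugate to some $\check R(\omega,\mu)$ with $(\omega,\mu)\in Z$. Hence so
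is every Hecke matrix whose conjugacy class has $\check R_p$ in its closure.
Each of these matrices has the universal $R$-matrix $\cR(\omega,\mu)$.
\end{prop}

\section{Conclusion}

The esoteric deformations of quantum $gl(m|n)$ are governed by the finite set
$\Sigma$ of resonant relations. The quadratic equations (\ref{Z}) are the
only constraints on their parameters, to all orders.

The results leave three questions open.\\
(i) Proposition~\ref{P3} covers the matrices that are close to a
multiparameter one or degenerate to it. We have not classified the other
Hecke matrices of type $gl(m|n)$.\\
(ii) For $gl(N)$ the element $\cF_0$ is the canonical element (\ref{can}).
For a general set of super resonances it is given by the linear recursion
(\ref{rec}), and we do not have a closed product formula.\\
(iii) Proposition~\ref{P1} reduces the formal twists of any quantum double to
those of its separated halves. This includes the other superalgebras and
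roots of unity. Lemma~\ref{L1}, however, is proved only for type $A$ and for
$q$ not a root of unity.

\begin{thebibliography}{99}
\small
\bibitem{D} V. G. Drinfeld, Quasi-Hopf algebras, Leningrad Math. J. 1 (1990)
1419.
\bibitem{Re} N. Reshetikhin, Multiparameter quantum groups and twisted
quasitriangular Hopf algebras, Lett. Math. Phys. 20 (1990) 331.
\bibitem{Man} Yu. I. Manin, Multiparametric quantum deformation of the
general linear supergroup, Comm. Math. Phys. 123 (1989) 163.
\bibitem{FG} C. Fronsdal and A. Galindo, Deformations of multiparameter
quantum $gl(N)$, Lett. Math. Phys. 34 (1995) 25.
\bibitem{KM} P. P. Kulish and A. I. Mudrov, Universal $R$-matrix for esoteric
quantum group, Lett. Math. Phys. 47 (1999) 139.
\bibitem{Ho} T. J. Hodges, Nonstandard quantum groups associated to certain
Belavin--Drinfeld triples, q-alg/9609029.
\bibitem{ESS} P. Etingof, T. Schedler and O. Schiffmann, Explicit
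quantization of dynamical $r$-matrices for finite dimensional semisimple Lie
algebras, J. Amer. Math. Soc. 13 (2000) 595; math/9912009.
\bibitem{IO} A. P. Isaev and O. V. Ogievetsky, On quantization of
$r$-matrices for Belavin--Drinfeld triples, math/0010190.
\bibitem{Fr} C. Fronsdal, Generalization and exact deformations of quantum
groups, Publ. RIMS 33 (1997) 91.
\bibitem{Ne} C. Negron, Small quantum groups associated to Belavin--Drinfeld
triples, Trans. Amer. Math. Soc. 371 (2019) 5401.
\bibitem{Ka} G. Karaali, Constructing $r$-matrices on simple Lie
superalgebras, J. Algebra 282 (2004) 83.
\bibitem{Ge} N. Geer, Etingof--Kazhdan quantization of Lie superbialgebras,
Adv. Math. 207 (2006) 1.
\bibitem{Hi} J. Hietarinta, All solutions to the constant quantum
Yang--Baxter equation in two dimensions, Phys. Lett. A 165 (1992) 245.
\bibitem{Ol} G. I. Olshanski, Quantized universal enveloping superalgebra of
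type $Q$ and a super-extension of the Hecke algebra, Lett. Math. Phys. 24
(1992) 93.
\bibitem{AGG} S. Ahmed, D. Grantcharov and N. Guay, Quantized enveloping
superalgebra of type $P$, Lett. Math. Phys. 111 (2021).
\bibitem{Hai} Phung Ho Hai, On the representation categories of matrix
quantum groups of type $A$, math/0502399.
\bibitem{DT} Y. Doi and M. Takeuchi, Multiplication alteration by
two-cocycles: the quantum version, Comm. Algebra 22 (1994) 5715.
\bibitem{Mas} A. Masuoka, Construction of quantized enveloping algebras by
cocycle deformation, Arab. J. Sci. Eng. 33 (2008) 387.
\bibitem{AS} N. Andruskiewitsch and H.-J. Schneider, On the classification of
finite-dimensional pointed Hopf algebras, Ann. of Math. 171 (2010) 375.
\bibitem{AG} I. Angiono and A. Garc\'{\i}a Iglesias, Liftings of Nichols
algebras of diagonal type II: all liftings are cocycle deformations, Selecta
Math. 25 (2019).
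\bibitem{KT} S. M. Khoroshkin and V. N. Tolstoy, Universal $R$-matrix for
quantized (super)algebras, Comm. Math. Phys. 141 (1991) 599.
\bibitem{Ya} H. Yamane, Quantized enveloping algebras associated with simple
Lie superalgebras and their universal $R$-matrices, Publ. RIMS 30 (1994) 15.
\bibitem{An} I. Angiono, A presentation by generators and relations of
Nichols algebras of diagonal type and convex orders on root systems, J. Eur.
Math. Soc. 17 (2015) 2643.
\bibitem{HS} I. Heckenberger and H.-J. Schneider, \emph{Hopf Algebras and
Root Systems}, Math. Surveys Monogr. 247, Amer. Math. Soc., 2020.
\bibitem{Pr} S. Priddy, Koszul resolutions, Trans. Amer. Math. Soc. 152
(1970) 39.
\end{thebibliography}

\end{document}
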